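\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\I}{\mathcal I}

\title{Marked links and periodicity of homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the periodicity criterion of Gilmer, Kania-Bartoszynska and
Przytycki for homology spheres from one crossing change identity for the
Kauffman bracket. The proof uses no TQFT and assumes no integrality theorem.
\end{abstract}

\section{Introduction}

When a link has a symmetry of prime order $p$, its Kauffman bracket is easy
to study modulo $p$, because the asymmetric states cancel in groups of $p$.
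Gilmer, Kania-Bartoszynska and Przytycki \cite[Theorem 14]{GKP} found a
counterpart for homology spheres: up to a phase, the $SO(3)$-invariant
$\I_p$ of a $p$-periodic homology sphere agrees with its complex conjugate
modulo $p$. Here one cannot count orbits straight away, since the surgery
formula for $\I_p$ has $p$ in its denominators. The proof in \cite{GKP}
passes instead to a free cover of a homology $S^1\times S^2$. It draws on the
integrality theorems of \cite{Mk,MR,CM}, the trace formula of the TQFT of
\cite{BHMV2}, Gilmer's lattices \cite{G1}, and signature defects. The
extension to other Lie algebras by Chen and Le \cite{CL1,CL2} also rests on
integrality and TQFT. We show that counting orbits is enough, once the
surgery formula is expanded in a suitable variable $v$.

Section \ref{links} is the heart of the paper. There a crossing change
identity gives Theorem \ref{periodic}, a periodicity criterion for links with
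some components decorated by $v$. Section \ref{manifolds} supplies an
equivariant surgery description, by the argument of \cite{GKP}. In section
\ref{invariants} we check that the surgery formula has no denominators when
it is written in terms of $v$. The criterion, with colored links and an
explicit phase, is Theorem \ref{main} in section \ref{actions}. Beyond the
definition of $\I_p$, its proof uses only the Lickorish--Wallace theorem and
textbook facts about knots and cyclotomic integers. Section \ref{examples}
has examples. An appendix, which is not needed for Theorem \ref{main},
extends the criterion to all closed oriented $3$-manifolds, as was asked for
in \cite[\S5]{GKP}.

Several ingredients are borrowed. Up to a unit, $v$ is the element introduced
by Gilmer, Masbaum and van Wamelen \cite{GMW}. Lemmas \ref{integral} and
\ref{omega} are essentially theirs, although they deduce the first from the
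integrality of $\I_p$. A proof of such divisibility by crossing changes was
given by Tsuji \cite[\S5]{Ts}. Cancelling orbits, and changing a whole orbit
of crossings at once, are the methods of Murasugi, Traczyk and Przytycki
\cite{Ms,Tr,P}; see also \cite{C}. The new step is Theorem \ref{periodic},
which shows that these methods survive the division involved in $v$.

\section{Periodic Marked Links}\label{links}

Throughout, $p$ is an odd prime and $A$ is a primitive $2p$-th root of unity.
Put
$$R=\bZ[A],\qquad h=A-A^{-1},\qquad \delta=-A^2-A^{-2}.$$
Since $A^2\equiv1\pmod h$ and $p$ is odd, $A\equiv A^p=-1\pmod h$. Let
$$R_0=\{x\in R:\ x\equiv\bar x \pmod{pR}\},$$
where the bar is complex conjugation. This subring contains $pR$ and the real
elements of $R$. It also contains all $p$-th powers, because
$(\sum n_iA^i)^p\equiv\sum(-1)^in_i\pmod p$ for integers $n_i$.

By \emph{counting orbits} we mean the following observation. If $\bZ_p$ acts
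on a finite set and an $R$-valued function is constant on orbits, then its
sum is congruent modulo $p$ to its sum over the fixed points.

The Kauffman bracket \cite{K} of framed links in $S^3$ is determined by
$[\emptyset]=1$, $[\bigcirc\sqcup L]=\delta[L]$ and
$[L_\pm]=A^{\pm1}[L_0]+A^{\mp1}[L_\infty]$. Here $L_+,L_-$ differ by a
crossing change, and $L_0,L_\infty$ are the two smoothings. A full twist in a
framing multiplies the bracket by $-A^{\pm3}$, and
\begin{equation}\label{skein}
[L_+]-[L_-]=h\,\bigl([L_0]-[L_\infty]\bigr).
\end{equation}
Components may be decorated by polynomials in $z$. The monomial $z^n$ stands
for $n$ parallel copies, so that $z^0$ erases the component, and the bracket
is extended multilinearly. Set
$$v=\frac{z+2}{h}.$$

\begin{definition}
A \emph{marked link} $L$ is a framed link in $S^3$ some of whose components
are marked. Its \emph{value} $\{L\}$ is its bracket with the marked
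components decorated by $v$ and the others by $z$.
\end{definition}

Take disjoint balls $B_1,\dots,B_n$, each meeting $L$ in the two strands of a
crossing. For $\epsilon\in\{+,-\}^n$ and $s\in\{0,\infty\}^n$, form
$L_\epsilon$ and $L_s$ by placing the indicated crossings or smoothings in
the balls. Let $|\epsilon|$ count the entries $-$, and $|s|$ the entries
$\infty$. Each $L_\epsilon$ inherits a marking from $L$, and so do the
components of $L_s$ which miss the balls.

\begin{lemma}\label{change}
Suppose that the number $r$ of marked components of $L$ meeting the balls is
$n$ or $2n$. Leave the components of $L_s$ which meet the balls unmarked if
$r=n$, and mark them if $r=2n$. Then each $L_s$ has $n$ fewer marked
components than $L$, and
$$\sum_\epsilon(-1)^{|\epsilon|}\{L_\epsilon\}=\sum_s(-1)^{|s|}\{L_s\}.$$
\end{lemma}

\begin{proof}
On the left, expand $v=z/h+2/h$ on these $r$ components. Once a component
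through $B_i$ is erased, the link no longer depends on $\epsilon_i$, so the
terms involving $2/h$ cancel in pairs. Applying (\ref{skein}) in every ball
to the remaining terms, we get
$$h^{n-r}\sum_s(-1)^{|s|}[L_s],$$
where the components meeting the balls are decorated by $z$ and the others
are decorated as before. This settles the case $r=n$.

If $r=2n$, the $2n$ strands lie on different components of $L$. So exactly
$n$ components of $L_s$ meet the balls, one for each ball. Use the factor
$h^{-n}$ to decorate each of them by $z/h$. Once the component through $B_i$
is erased, the link no longer depends on $s_i$. The same cancellation
therefore lets us replace each $z/h$ by $v$.
\end{proof}

\begin{lemma}\label{integral}
The value of every marked link lies in $R$.
\end{lemma}

\begin{proof}
We use induction on the number of marked components, the case of none being
clear. Let $K$ be a marked component of $L$. By Lemma \ref{change} with $n=1$
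and induction, changing a crossing which involves $K$ alters $\{L\}$ by an
element of $R$. So we may assume that $K$ is an unknot, with some framing
$f$, split from the rest of $L$. Then $\{L\}=c_f\{L\setminus K\}$, where
$$c_f=\frac{(-A^3)^f\delta+2}{h}.$$
As $A\equiv-1\pmod h$, we have $c_f\in R$.
\end{proof}

Let $\bZ_p$ act on $S^3$ by rotations about an unknotted axis $\gamma$. We
denote quotients by a subscript $*$. A framed link in the solid torus
$V=S^3\setminus\gamma$ is \emph{$p$-periodic} if the action preserves it,
together with its framing and any marks or decorations. A component which has
linking number zero with $\gamma$ projects to a null-homotopic knot in the
solid torus $V_*$, so its orbit consists of $p$ different components.

We now repeat the last proof equivariantly.

\begin{theorem}\label{periodic}
Let $L$ be a $p$-periodic marked link, each of whose marked components has
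linking number zero with $\gamma$. Then $\{L\}\in R_0$.
\end{theorem}

\begin{proof}
Again we use induction on the number of marked components. If there are none,
take a rotation invariant diagram and count orbits in Kauffman's state sum.
In an invariant state the number of smoothings of each kind is a multiple of
$p$. Such a state thus contributes a real number $\pm\delta^m$, and
$\{L\}\in R_0$.

Otherwise, let $K_*$ be a marked component of $L_*$. It is null-homotopic in
$V_*$. So isotopies in $V_*$ and crossing changes involving $K_*$ turn it
into an unknot in a ball which misses the rest of $L_*$. The preimage of the
resulting link has value $c_f^{\,p}\{L'\}$ for some $f$, where $L'$ is the
preimage of $L_*\setminus K_*$. This lies in $R_0$ by induction.

It remains to see that each of these crossing changes alters the value of the
preimage by an element of $R_0$. A small ball around the crossing meets one
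or two marked components. Its $p$ lifts therefore meet $p$ or $2p$ marked
components, and Lemma \ref{change} applies with $n=p$. All terms of that
identity lie in $R$ by Lemma \ref{integral}. The rotation shows that they are
unchanged by cyclic shifts of $\epsilon$ and of $s$. Counting orbits on both
sides gives
$$\{L_{+\cdots+}\}-\{L_{-\cdots-}\}\equiv
\{L_{0\cdots0}\}-\{L_{\infty\cdots\infty}\}\pmod p.$$
The two links on the right are $p$-periodic and have fewer marked components.
Each of their marked components is an old one or a band sum of two old ones,
so it has linking number zero with $\gamma$. By induction the right side lies
in $R_0$, and hence so does the left.
\end{proof}

\begin{corollary}\label{decorated}
Let $L\sqcup J$ be a $p$-periodic framed link in which each component of $L$
has linking number zero with $\gamma$. Decorate every component of $L$ by the
same $w\in R[v]$, and decorate $J$ invariantly by elements of $\bZ[z]$. Then
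the resulting bracket $[L(w)\sqcup J]$ lies in $R_0$.
\end{corollary}

\begin{proof}
Expand in powers of $v$ on $L$ and in powers of $z$ on $J$. The terms are
indexed by the choices of an exponent for each component. Each term is a
coefficient in $R$ times the value of a cable of $L\sqcup J$, in which the
copies of components of $L$ are marked. By Lemma \ref{integral} we may count
orbits. For an invariant choice of exponents, the value lies in $R_0$ by
Theorem \ref{periodic}. So does the coefficient: the components of $L$ fall
into orbits of size $p$, so it is an integer times a $p$-th power.
\end{proof}

\section{Periodic Homology Spheres}\label{manifolds}

In this section we reprove \cite[Theorem 7]{GKP}, carrying a link along.

\begin{definition}
Let $J$ be a colored framed link in a closed, connected, oriented
$3$-manifold $M$. The pair $(M,J)$ is \emph{$p$-periodic} if $\bZ_p$ acts
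smoothly on $M$, the fixed point set is a circle $\gamma$ disjoint from $J$,
and the action preserves $J$ with its framing and colors.
\end{definition}

As $p$ is an odd prime, such an action preserves orientation and is free away
from $\gamma$. So $M_*$ is a closed oriented $3$-manifold, and $M\to M_*$ is
a cyclic cover branched over $\gamma_*$.

\begin{lemma}\label{surgery}
If $M$ is a homology sphere and $(M,J)$ is $p$-periodic, then $(M,J)$ is
obtained from a $p$-periodic framed link $L\sqcup J\subset S^3$ by surgery on
$L$, where each component of $L$ has linking number zero with the axis.
\end{lemma}

\begin{proof}
Loops in $M_*$ based on $\gamma_*$ lift to loops in $M$, so $M_*$ is a
homology sphere too. Hence $\gamma_*$ has a Seifert surface $F$. Also
$H_1(M_*\setminus\gamma_*)=\bZ$, so $M$ is the only $p$-fold cyclic cover of
$M_*$ branched over $\gamma_*$.

By the Lickorish--Wallace theorem \cite{L,W}, surgery on some framed link in
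$M_*$ yields $S^3$. Since $F$ shrinks into a neighborhood of a graph, this
link can be isotoped off $F$, and also off $J_*$. Now $F$, $\gamma_*$ and
$J_*$ lie in $S^3$, and $M_*$ is recovered by surgery on the dual link $L_*$.
The components of $L_*$ miss $F$, so they have linking number zero with
$\gamma_*$.

Any crossing of $\gamma_*$ can be changed by a full twist along a small disk
which the two strands pierce in opposite directions. We compensate by adding
the boundary of the disk to $L_*$, with framing $\pm1$. All linking numbers
of $L_*$ with $\gamma_*$ are still zero. So we may assume that $\gamma_*$ is
unknotted in $S^3$.

The $p$-fold cyclic cover of $S^3$ branched over $\gamma_*$ is then $S^3$
with its rotation. Let $L\sqcup J$ be the preimage of $L_*\sqcup J_*$. Each
surgery solid torus lifts to $p$ disjoint copies of itself, whose cores have
linking number zero with the axis. Thus surgery on $L$ gives a $p$-fold
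cyclic cover of $M_*$ branched over $\gamma_*$. This cover is $M$, and the
preimage of $J_*$ in it is $J$.
\end{proof}

\section{The $SO(3)$-Invariant in the Variable $v$}\label{invariants}

We use the normalization of \cite{MR,GKP}. Let $d=(p-1)/2$. Define
$e_i\in\bZ[z]$ by $e_{-1}=0$, $e_0=1$ and $e_{i+1}=ze_i-e_{i-1}$, and put
$$\Delta_i=e_i(\delta),\qquad \Omega_p=\sum_{i=0}^{d-1}\Delta_ie_i.$$
A link is \emph{$p$-colored} if each component is decorated by some $e_i$
with $0\le i\le p-2$. If $(M,J)$ is obtained from $L\sqcup J\subset S^3$ by
surgery on $L$, then
\begin{equation}\label{definition}
\I_p(M,J)=k^{-\sigma(L)}\,[L(\eta\Omega_p)\sqcup J].
\end{equation}
Here $\sigma(L)$ is the signature of the linking matrix, and $k$ is a square
root of $A^{-6-p(p+1)/2}$, so that $k^4=A^{-12}$. The constant $\eta$ is
given in \cite[\S4]{GKP}. We need only that
$$k^{-1}\eta\in\bQ(A)\qquad\text{and}\qquad\eta^2=-(A^2-A^{-2})^2/p.$$

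\begin{lemma}\label{omega}
The polynomial $w=k^{-1}\eta\,\Omega_p$ belongs to $R[v]$.
\end{lemma}

\begin{proof}
The recursion gives
$$e_i(-x-x^{-1})=(-1)^i\,\frac{x^{i+1}-x^{-i-1}}{x-x^{-1}}.$$
If $x^p=1$ then $x^{d+1}=x^{-d}$. So the roots of the monic polynomial
$e_d-e_{d-1}$ are the $d$ distinct numbers $\lambda_j=-A^{2j}-A^{-2j}$,
$1\le j\le d$. In particular $\Delta_d=\Delta_{d-1}$, since
$\lambda_1=\delta$. The recursion also gives
$$(z-\delta)\Delta_ie_i=(\Delta_ie_{i+1}-\Delta_{i+1}e_i)
-(\Delta_{i-1}e_i-\Delta_ie_{i-1}).$$
Summing over $i$ yields $(z-\delta)\Omega_p=\Delta_{d-1}(e_d-e_{d-1})$.
Therefore
$$w=u\,\Delta_{d-1}\prod_{j=2}^d\Bigl(v-\frac{\lambda_j+2}{h}\Bigr),
\qquad\text{where } u=k^{-1}\eta\,h^{d-1}\in\bQ(A).$$
Each $\lambda_j+2$ is divisible by $h$. Finally, every factor of
$p=\prod_{j=1}^{p-1}(1-A^{2j})$ is a unit times $h$, so $h^{p-1}/p$ is a unit
of $R$, and
$$u^2=-k^{-2}(A+A^{-1})^2\,h^{p-1}/p\in R.$$
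As $R$ is the ring of integers of $\bQ(A)$, it contains $u$.
\end{proof}

\section{The $SO(3)$-Invariant and $\bZ_p$-actions}\label{actions}

The criterion of \cite{GKP} now follows at once.

\begin{theorem}\label{main}
Let $p$ be an odd prime, and let $J$ be a $p$-colored framed link in a
homology sphere $M$. If $(M,J)$ is $p$-periodic, then $\I_p(M,J)\in\bZ[A]$
and
$$\I_p(M,J)\equiv A^{2j}\,\overline{\I_p(M,J)}\pmod p$$
for some integer $j$.
\end{theorem}

\begin{proof}
Take $L$ from Lemma \ref{surgery}. Suppose that it has $N$ components, and
that its linking matrix has $b$ negative eigenvalues. This matrix is
nonsingular, so $N-\sigma(L)=2b$, and (\ref{definition}) reads
$$\I_p(M,J)=k^{2b}X,\qquad X=[L(w)\sqcup J].$$
By Lemma \ref{omega} and Corollary \ref{decorated}, $X\in R_0$. Since $k^2$
is a power of $A$, we conclude that $\I_p(M,J)\in R$ and
\[\I_p(M,J)\equiv k^{2b}\,\overline X=k^{4b}\,\overline{\I_p(M,J)}
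=A^{-12b}\,\overline{\I_p(M,J)}\pmod p.\qedhere\]
\end{proof}

\begin{remark}\label{phase}
Because $p$ divides $N$, one may take $j=3\sigma(L)$. Changing the framing of
$J$ multiplies $\I_p(M,J)$ by a power of $A$. So the theorem also holds, with
another $j$, when the framing of $J$ is not invariant.
\end{remark}

\section{Examples}\label{examples}

Theorem \ref{periodic} needs some hypothesis on the marked components. A
round circle about the axis, with framing zero, is $p$-periodic. If we mark
it, its value is $(\delta+2)/h=-h$, which is not in $R_0$.

The Poincar\'e sphere $\Sigma$ is the $5$-fold cyclic cover of $S^3$ branched
over a trefoil. Untying the trefoil with one twist and lifting, one gets a
surgery link with linking matrix $\pm(I-P-P^{-1})$, where $P$ is the cyclic
permutation matrix of size $5$ and the sign depends on the orientation
\cite{Ro}. The signature is $\pm3$, so Remark \ref{phase} gives
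$j\equiv\mp1\pmod5$. This agrees with the value
$\I_5(\Sigma)=1-2A+2A^2-A^3$ found in \cite[\S6]{GKP}, for which $j=-1$.

\section*{Appendix: Other periodic manifolds}

Congruences which compare a periodic manifold with its quotient appear in
\cite{G2,CL1,Q}. The method above gives one which, like Theorem \ref{main},
involves only the manifold itself. We quote two results for it.
\begin{enumerate}
\item[(a)] Every closed, connected, oriented $p$-periodic $3$-manifold is
obtained by surgery on a $p$-periodic framed link whose components are freely
permuted \cite[Theorem 1.1]{PS}. The last condition means that all linking
numbers of the quotient link with $\gamma_*$ are divisible by $p$.
\item[(b)] The bracket of a decorated link vanishes if one of the decorations
is a multiple of $e_d-e_{d-1}$ \cite{BHMV1}; see also \cite[\S3]{GMW}.
\end{enumerate}

\begin{theorem}
Let $M$ be a closed, connected, oriented $p$-periodic $3$-manifold with first
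Betti number $\beta$. Then, in $\bZ[A,k]$ and for some integer $j$,
$$\I_p(M)\equiv(-1)^{\beta(p+1)/2}A^{2j}\,\overline{\I_p(M)}\pmod p.$$
\end{theorem}

\begin{proof}
We claim that Theorem \ref{periodic} holds whenever the marked components are
freely permuted. Granting this, Corollary \ref{decorated} extends to the link
in (a), with the same proof. Now $N-\sigma(L)=2b+\beta$, so
$\I_p(M)=k^{2b+\beta}X$ with $X\in R_0$. The theorem follows, as
$k^2=(-1)^{(p+1)/2}A^{-6}$.

In the proof of Theorem \ref{periodic}, the crossing change step still works,
since band sums preserve divisibility of linking numbers by $p$. Only the
final position of $K_*$ must be changed. Let $K_*$ have linking number $pm$
with $\gamma_*$. Move it to a simple curve on the boundary of a thin tube
around $\gamma_*$, running $pm$ times around the meridian and once along the
longitude. Its preimage consists of $p$ parallel copies, on a torus, of a
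knot $C$. Give $C$ the framing of the torus, and let that of $K_*$ differ
from its torus framing by $f$ twists. These twists replace $v$ by $av+c$,
where $a=(-A^3)^f$ and $c=2(1-a)/h\in R$. So we must evaluate the marked link
$L'$ together with $C$, the latter decorated by
$$(av+c)^p\in a^pv^p+c^p+pR[v].$$

The polynomial $e_d-e_{d-1}=\prod_j(z-\lambda_j)$ is congruent to $(z+2)^d$
modulo $h$. Both have integer coefficients, so $(z+2)^d=e_d-e_{d-1}+pg$ for
some $g\in\bZ[z]\subset R[v]$. By (b), we may replace
$v^p=v(z+2)^{2d}/h^{p-1}$ by $(p^2/h^{p-1})\,vg^2\in pR[v]$. Lemma
\ref{integral} now shows that the value is congruent modulo $p$ to
$c^p\{L'\}$, which lies in $R_0$ by induction.
\end{proof}

\end{document}
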